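\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Self Improvement of Sobolev-Poincar\'{e} Inequalities]{A Short Proof of the Self Improvement of Sobolev-Poincar\'{e} Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification Primary: 46E30, 46E35, 26D10.}

\begin{abstract}
Mart\'{\i}n and Milman characterized the $L^{1}$-$L^{p}$ Sobolev-Poincar\'{e}
inequality on a domain by means of symmetrization inequalities. We give a short
proof of their theorem, based on one truncation estimate and one identity for
distribution functions. We also show that the end point $p=1$, included in the
original statement, has to be reformulated, and we give the correct form.
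\end{abstract}
\maketitle

\section{Introduction}

In \cite{MM} Mart\'{\i}n and Milman carried the method of ``symmetrization by
truncation'' of \cite{MMP} over to Sobolev functions with arbitrary boundary
behavior. The purpose of this note is to give a simpler proof of their main
result, \cite[Theorem 1]{MM}.\footnote{All numbering and all comments on
\cite{MM} refer to the arXiv version of July 2007.}

Let $\Omega\subset\mathbb{R}^{n}$, $n\geq2$, be a domain (a connected open set)
with $|\Omega|=1$, let $f_{\Omega}=\int_{\Omega}f$, and consider the
Sobolev-Poincar\'{e} inequality
\begin{equation}
\|f-f_{\Omega}\|_{L^{p}}\leq A\|\nabla f\|_{L^{1}},\qquad f\in W^{1,1}(\Omega).
\label{SP}
\end{equation}
By the work of Maz'ya \cite{Ma}, (\ref{SP}) amounts to a relative isoperimetric
inequality, and his truncation method allows one to replace $L^{p}$ by the
smaller Lorentz space $L^{p,1}$ (cf. \cite{Ha}, \cite{KO}). The theorem of
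Mart\'{\i}n and Milman says that (\ref{SP}) contains a sharp inequality for
every rearrangement invariant (r.i.) space. It is formulated in terms of the
weighted oscillation
\[
O(h,t)=t^{\frac{1}{p}-1}[h^{\ast\ast}(t)-h^{\ast}(t)],\qquad0<t\leq1,
\]
where $h^{\ast}$ is the decreasing rearrangement of $|h|$ and
$h^{\ast\ast}(t)=\frac{1}{t}\int_{0}^{t}h^{\ast}(s)ds$.

\begin{theorem}
\label{main}Let $\Omega$ be a domain with $|\Omega|=1$, let $1<p\leq n/(n-1)$,
and let $p^{\prime}=p/(p-1)$. The following four conditions are equivalent.

(i) The inequality (\ref{SP}) holds for some $A$.

(ii) To each $f\in W^{1,1}(\Omega)$ there corresponds $r_{f}\in\mathbb{R}$ such
that, for $0<t\leq1$,\footnote{In \cite{MM} the right hand side of
(\ref{point}) is misprinted as $\int_{0}^{t}|\nabla f|^{\ast}$, with $s$ as the
variable on the left. We state the inequality that is proved and used there.}
\begin{equation}
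O(f-r_{f},t)\preceq|\nabla f|^{\ast\ast}(t), \label{point}
\end{equation}
\begin{equation}
\int_{0}^{t}O(f-r_{f},s)ds\preceq\int_{0}^{t}|\nabla f|^{\ast}(s)ds.
\label{integ}
\end{equation}

(iii) For every r.i. space\footnote{R.i. spaces are Banach function spaces as
in \cite{BS}, and $\hat{X}$ is the representation of $X(\Omega)$ on $(0,1)$. No
condition is imposed on the Boyd indices.} $X=X(\Omega)$ and every $f\in X$
with $|\nabla f|\in X$,
\begin{equation}
\inf_{c\in\mathbb{R}}\|O(f-c,\cdot)\|_{\hat{X}}\preceq\|\nabla f\|_{X}.
\label{ri}
\end{equation}

(iv) For every $f\in W^{1,1}(\Omega)$,
\begin{equation}
\|f-f_{\Omega}\|_{L^{p,1}}\preceq\|\nabla f\|_{L^{1}}. \label{lor}
\end{equation}

Moreover, if (\ref{SP}) holds, then any median of $f$ serves as $r_{f}$, and
(\ref{point}), (\ref{integ}), (\ref{ri}), (\ref{lor}) hold with the constants
$3A$, $3Ap^{\prime}$, $3A(p^{\prime}+1)$, $6A$, respectively.
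\end{theorem}

Here $a\preceq b$ stands for $a\leq Cb$, with $C$ independent of $f$ and $t$.

The proof in \cite{MM} follows \cite{Ta} and \cite{MMP}. One shows that
$(f-r_{f})^{\ast}$ is locally absolutely continuous, derives the Maz'ya-Talenti
differential inequality, and integrates by parts twice to reach (ii). The
passage to (iii) rests on a majorization lemma extracted from \cite{Ci}, whose
proof takes up an appendix. The later treatments \cite{MM2}, \cite{MM3} start
from the co-area inequality, again differentiate the rearrangement, and obtain
a P\'{o}lya-Szeg\H{o} inequality by approximating measurable sets with unions
of intervals. From there (iii) can be reached by interpolating a Hardy type
operator between $L^{1}$ and $L^{\infty}$ (cf. \cite{MP}, \cite{Mar}).

None of these steps is needed. If $\lambda_{h}$ is the distribution function of
$h$, then Fubini's theorem gives
\begin{equation}
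t\,O(h,t)+\frac{1}{p^{\prime}}\int_{0}^{t}O(h,s)ds=\int_{h^{\ast}(t)}^{\infty}
\lambda_{h}(a)^{1/p}da. \label{id}
\end{equation}
The left hand side contains both quantities that appear in (ii). The right hand
side is estimated by applying (\ref{SP}) to a truncation and averaging over the
level. Finally, the majorization lemma turns out to follow from splitting a set
of measure $t$ at the point $t$.

The ingredients have close relatives in earlier work. Truncation is Maz'ya's
idea, and its use at the level $h^{\ast}(t)$ comes from \cite{Ta} and
\cite{MMP}. Milman \cite{Mi} obtained the pointwise oscillation inequality on
$\mathbb{R}^{n}$ from a single such truncation. Lemma \ref{trunc} below is a
version of the localized Bobkov-Houdr\'{e} inequality \cite{BH} used in
\cite[Section 7.2]{MM3}. The identity (\ref{id}) is a derivative free form of
an integration by parts in \cite[Section 2.3]{MMP}. What we contribute is the
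direct route through (\ref{id}), the short proof of Lemma \ref{major}, and the
following two corrections.

First, the proof of $(iii)\rightarrow(iv)$ in \cite{MM} uses that
$\int_{0}^{1}O(h,s)ds$ is equivalent to $\|h\|_{L^{p,1}}$. This is not so, since
the integral vanishes when $|h|$ is constant. We close the gap with a classical
closed graph argument (cf. \cite{DL}, \cite{Ma}). Second, the theorem is stated
in \cite{MM} for $1\leq p\leq n/(n-1)$, but it is false for $p=1$. It becomes
true at this end point if $L\log L$ is put on the left hand side of (i) and
(iv).

Section \ref{sec2} contains the truncation estimate and the identity
(\ref{id}), and Section \ref{sec3} the proof of Theorem \ref{main}. The case
$p=1$ is settled in Section \ref{sec4}, which is not needed for the proof of
Theorem \ref{main}.

\section{\label{sec2}Rearrangement Inequalities by Averaging Truncations}

For $h\in L^{1}(\Omega)$ let $\lambda_{h}(a)=|\{|h|>a\}|$ and
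$h^{\ast}(s)=\inf\{a\geq0:\lambda_{h}(a)\leq s\}$. We use the following textbook
facts (cf. \cite[Chapter 2]{BS}):
\begin{equation}
h^{\ast}(s)\leq a\iff\lambda_{h}(a)\leq s,\qquad\qquad\int_{0}^{t}h^{\ast}(s)ds
=\sup_{|E|\leq t}\int_{E}|h|. \label{basic}
\end{equation}
The Lorentz space $L^{p,1}$ is the Banach function space with norm
\[
\|h\|_{L^{p,1}}=\int_{0}^{\infty}\lambda_{h}(a)^{1/p}da=\frac{1}{p}\int_{0}^{1}
s^{\frac{1}{p}-1}h^{\ast}(s)ds.
\]
By the inequalities of H\"{o}lder and Minkowski,
$\|h\|_{L^{1}}\leq\|h\|_{L^{p}}\leq\|h\|_{L^{p,1}}$. Since $\|1\|_{L^{p,1}}=1$,
it follows that
\begin{equation}
\|f-f_{\Omega}\|_{L^{p,1}}\leq2\|f-c\|_{L^{p,1}},\qquad c\in\mathbb{R}.
\label{mean}
\end{equation}
A \emph{median} of $f$ is a number $m$ such that both $\{f\geq m\}$ and
$\{f\leq m\}$ have measure at least $1/2$.

The first lemma is the only place where (\ref{SP}) is used.

\begin{lemma}
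\label{trunc}Suppose that (\ref{SP}) holds for some $p\geq1$. Let
$f\in W^{1,1}(\Omega)$, let $m$ be a median of $f$, and put $h=f-m$. Then
\[
\int_{b}^{\infty}\lambda_{h}(a)^{1/p}da\leq3A\int_{\{|h|>b\}}|\nabla f|,\qquad
b\geq0.
\]
\end{lemma}

\begin{proof}
For $a\geq0$ and $\delta>0$ consider the truncation
\[
w=\operatorname{sgn}(h)\min\{(|h|-a)_{+},\delta\}.
\]
By the chain rule \cite[Theorem 7.8]{GT}, $w\in W^{1,1}(\Omega)$ and
$|\nabla w|=|\nabla f|\chi_{\{a<|h|<a+\delta\}}$ a.e. The sets $\{w\geq0\}$ and
$\{w\leq0\}$ have measure at least $1/2$, and on one of them
$|w-w_{\Omega}|\geq|w_{\Omega}|$. Hence
$|w_{\Omega}|\leq2\|w-w_{\Omega}\|_{L^{1}}$, and so
$\|w\|_{L^{p}}\leq3\|w-w_{\Omega}\|_{L^{p}}$. As $|w|=\delta$ on
$\{|h|>a+\delta\}$, (\ref{SP}) yields
\[
\delta\,\lambda_{h}(a+\delta)^{1/p}\leq\|w\|_{L^{p}}\leq3A\int_{\{a<|h|<a+\delta
\}}|\nabla f|.
\]
Integrate over $a\in(b,\infty)$. A point $x$ contributes to the right hand side
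only if $|h(x)|>b$, and then only for $a$ in an interval of length at most
$\delta$. Therefore
\[
\delta\int_{b+\delta}^{\infty}\lambda_{h}(a)^{1/p}da\leq3A\delta\int_{\{|h|>b\}}
|\nabla f|.
\]
Divide by $\delta$ and let $\delta\rightarrow0$.
\end{proof}

\begin{lemma}
\label{ident}Let $p>1$. The identity (\ref{id}) holds for all
$h\in L^{1}(\Omega)$ and $0<t\leq1$, with both sides possibly infinite. In
particular,
\begin{equation}
\|h\|_{L^{1}}+\frac{1}{p^{\prime}}\int_{0}^{1}O(h,s)ds=\|h\|_{L^{p,1}}.
\label{id1}
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{h}$. By the layer cake formula and (\ref{basic}),
\begin{equation}
s[h^{\ast\ast}(s)-h^{\ast}(s)]=\int_{\Omega}(|h|-h^{\ast}(s))_{+}
=\int_{h^{\ast}(s)}^{\infty}\lambda(a)da=\int_{\{\lambda\leq s\}}\lambda(a)da.
\label{cake}
\end{equation}
Thus $O(h,s)=s^{\frac{1}{p}-2}\int_{\{\lambda\leq s\}}\lambda(a)da$, and by
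Fubini's theorem the left hand side of (\ref{id}) equals
\[
\int_{\{0<\lambda\leq t\}}\lambda(a)\left(  t^{\frac{1}{p}-1}+\frac{1}{p^{\prime}}
\int_{\lambda(a)}^{t}s^{\frac{1}{p}-2}ds\right)  da.
\]
The expression in parentheses is $\lambda(a)^{\frac{1}{p}-1}$, and
$\{\lambda\leq t\}=[h^{\ast}(t),\infty)$. This proves (\ref{id}). For
(\ref{id1}) take $t=1$ and note that $h^{\ast}(1)=0$.
\end{proof}

Together, the two lemmas give both parts of (ii) in one inequality.

\begin{theorem}
\label{both}Suppose that (\ref{SP}) holds for some $p>1$. If
$f\in W^{1,1}(\Omega)$ and $m$ is a median of $f$, then for $0<t\leq1$,
\[
t\,O(f-m,t)+\frac{1}{p^{\prime}}\int_{0}^{t}O(f-m,s)ds\leq3A\int_{0}^{t}
|\nabla f|^{\ast}(s)ds.
\]
\end{theorem}

\begin{proof}
Let $h=f-m$. Apply (\ref{id}) and then Lemma \ref{trunc} with $b=h^{\ast}(t)$.
By (\ref{basic}) the set $\{|h|>b\}$ has measure at most $t$, so the integral
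of $|\nabla f|$ over it is at most $\int_{0}^{t}|\nabla f|^{\ast}$.
\end{proof}

\section{\label{sec3}Proof of Theorem \ref{main}}

Recall the Hardy-Littlewood-P\'{o}lya principle \cite[Chapter 2, Theorem
4.6]{BS}: if $\int_{0}^{t}g^{\ast}\leq C\int_{0}^{t}h^{\ast}$ for all $t$, then
$\|g^{\ast}\|_{\hat{X}}\leq C\|h^{\ast}\|_{\hat{X}}$ for every r.i. space $X$.
To apply it we need the next statement, which is \cite[Lemma 2]{MM} on $(0,1)$.

\begin{lemma}
\label{major}Let $g\geq0$ be measurable on $(0,1)$, and suppose that
$g(t)\leq C_{1}h^{\ast\ast}(t)$ and $\int_{0}^{t}g\leq C_{2}\int_{0}^{t}h^{\ast}$
for all $t\in(0,1)$. Then
$\int_{0}^{t}g^{\ast}\leq(C_{1}+C_{2})\int_{0}^{t}h^{\ast}$ for all
$t\in(0,1)$.
\end{lemma}

\begin{proof}
Since $h^{\ast\ast}$ decreases, $g\leq C_{1}h^{\ast\ast}(t)$ on $(t,1)$. So if
$|E|\leq t$,
\[
\int_{E}g\leq\int_{0}^{t}g+\int_{E\cap(t,1)}g\leq C_{2}\int_{0}^{t}h^{\ast}
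+C_{1}t\,h^{\ast\ast}(t)=(C_{1}+C_{2})\int_{0}^{t}h^{\ast}.
\]
Take the supremum over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\rightarrow(ii).$ This is Theorem \ref{both}, which gives the constants $3A$
and $3Ap^{\prime}$.

$(ii)\rightarrow(iii).$ Since $X\subset L^{1}$, we have $f\in W^{1,1}(\Omega)$.
Apply Lemma \ref{major} to $g=O(f-r_{f},\cdot)$ and $h=|\nabla f|$, and then the
Hardy-Littlewood-P\'{o}lya principle. The constant in (\ref{ri}) is the sum of
the two constants in (ii).

$(iii)\rightarrow(iv).$ Take $X=L^{1}$. By (\ref{id1}), each
$f\in W^{1,1}(\Omega)$ satisfies $f-c\in L^{p,1}$ for some $c$, and therefore
$W^{1,1}(\Omega)\subset L^{p,1}(\Omega)$. Both Banach spaces embed continuously
in $L^{1}$, so the closed graph theorem provides $K$ such that
\begin{equation}
\|h\|_{L^{p,1}}\leq K(\|h\|_{L^{1}}+\|\nabla h\|_{L^{1}}),\qquad
h\in W^{1,1}(\Omega). \label{cg}
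\end{equation}
Since $\Omega$ is connected, there is a connected finite union of open balls
$D\subset\Omega$ with $K|\Omega\setminus D|^{1/p^{\prime}}\leq1/2$. On $D$ we
have the ordinary Poincar\'{e} inequality\footnote{To construct $D$, cover most
of $\Omega$ by finitely many balls and join them by chains of overlapping
balls. The $L^{1}$ Poincar\'{e} inequality holds on balls, and it passes from
two overlapping open sets $U,V$ to their union, because the averages satisfy
$|U\cap V|\,|f_{U}-f_{V}|\leq\int_{U}|f-f_{U}|+\int_{V}|f-f_{V}|$.}
$\int_{D}|f-f_{D}|\leq C_{D}\int_{D}|\nabla f|$, where $f_{D}$ is the average of
$f$ over $D$. For $h=f-f_{D}$, H\"{o}lder's inequality on $\Omega\setminus D$
then gives
\[
\|h\|_{L^{1}}\leq C_{D}\|\nabla f\|_{L^{1}}+\frac{1}{2K}\|h\|_{L^{p,1}}.
\]
Inserting this in (\ref{cg}) and absorbing the finite term
$\frac{1}{2}\|h\|_{L^{p,1}}$, we get
$\|h\|_{L^{p,1}}\leq2K(C_{D}+1)\|\nabla f\|_{L^{1}}$. Now (iv) follows from
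(\ref{mean}).

$(iv)\rightarrow(i).$ Use $\|h\|_{L^{p}}\leq\|h\|_{L^{p,1}}$.

Finally, if (\ref{SP}) holds, then Lemma \ref{trunc} with $b=0$ and
(\ref{mean}) give (\ref{lor}) directly, with constant $6A$.
\end{proof}

\begin{remark}
Any passage from the case $X=L^{1}$ of (\ref{ri}) to (iv) has to use that
$\Omega$ is connected. Let $\Omega$ be the union of two disjoint balls
$B_{1},B_{2}$ of measure $1/2$. Then (iv) fails for $\chi_{B_{1}}$. Given $f$,
put $c=(f_{B_{1}}+f_{B_{2}})/2$, $d=|f_{B_{1}}-f_{B_{2}}|/2$ and $u=|f-c|-d$. We
have $|u|\leq|f-f_{B_{i}}|$ on $B_{i}$. By (\ref{id1}), and by (iv) on each
ball,
\[
\frac{1}{p^{\prime}}\int_{0}^{1}O(f-c,s)ds=\|d+u\|_{L^{p,1}}-\|d+u\|_{L^{1}}
\leq2\|u\|_{L^{p,1}}\preceq\|\nabla f\|_{L^{1}}.
\]
Thus (\ref{ri}) does hold for $X=L^{1}$.
\end{remark}

\section{\label{sec4}The end point $p=1$}

Let $p=1$. Then $O(h,t)=h^{\ast\ast}(t)-h^{\ast}(t)$, and conditions (i) and
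(iv) coincide. They still imply (\ref{point}), by Lemma \ref{trunc} and
(\ref{cake}). However, the integral term disappears from (\ref{id}), and we
shall see that (\ref{integ}) is really lost. We norm $L\log L$ by
\[
\|h\|_{L\log L}=\int_{0}^{1}h^{\ast\ast}(s)ds=\int_{0}^{\infty}\varphi
(\lambda_{h}(a))da,\qquad\varphi(u)=u\left(  1+\log\frac{1}{u}\right)  ,\quad
\varphi(0)=0.
\]

\begin{proposition}
Let $p=1$.

(a) On any domain with $|\Omega|=1$, each of the conditions (ii) and (iii) of
Theorem \ref{main} is equivalent to
\begin{equation}
\|f-f_{\Omega}\|_{L\log L}\preceq\|\nabla f\|_{L^{1}},\qquad f\in W^{1,1}(\Omega).
\label{llogl}
\end{equation}
In particular, each of them implies (i).

(b) For every $n\geq2$ there is a domain of measure $1$ on which (i) holds,
while (ii) and (iii) fail.
\end{proposition}

\begin{proof}
(a) The norm of $L\log L$ dominates that of $L^{1}$, and
$\|\chi_{E}\|_{L\log L}=\varphi(|E|)$ with $\varphi(1)=1$. Hence, under
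(\ref{llogl}), the proof of Lemma \ref{trunc} applies with
$\varphi(\lambda_{h})$ in place of $\lambda_{h}^{1/p}$. From (\ref{cake}) and
Fubini's theorem,
\[
t\,O(h,t)+\int_{0}^{t}O(h,s)ds=\int_{h^{\ast}(t)}^{\infty}\lambda_{h}(a)\left(
1+\log\frac{t}{\lambda_{h}(a)}\right)  da\leq\int_{h^{\ast}(t)}^{\infty}
\varphi(\lambda_{h}(a))da,
\]
with equality for $t=1$. As in Theorem \ref{both}, this shows that
(\ref{llogl}) implies (ii). The proof of $(ii)\rightarrow(iii)$ does not involve
$p$. If (iii) holds, the case $t=1$ above gives
$W^{1,1}(\Omega)\subset L\log L$. The proof of $(iii)\rightarrow(iv)$ then
yields (\ref{llogl}), once H\"{o}lder's inequality on $F=\Omega\setminus D$ is
replaced by
\[
\left(  1+\log\frac{1}{|F|}\right)  \int_{F}|h|\leq\|h\|_{L\log L}.
\]
The last estimate holds because
$h^{\ast\ast}(s)\geq\int_{F}|h|\,/\max\{s,|F|\}$.

(b) Let $Q=(0,1)^{n-1}$, $\kappa=1/(n-1)$, and consider the exponential horn
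\[
\Omega=\{(x,y):x>0,\ y\in e^{-\kappa x}Q\}.
\]
The substitution $y=e^{-\kappa x}z$ turns Lebesgue measure on $\Omega$ into
$e^{-x}dxdz$ on $(0,\infty)\times Q$, so $|\Omega|=1$. Given
$f\in W^{1,1}(\Omega)$, let $U(x,z)=f(x,e^{-\kappa x}z)$ and
$G(x)=\int_{Q}U(x,z)dz$. At corresponding points
$|\nabla U|\preceq|\nabla f|$, and $G$ is absolutely continuous on every
interval $[0,R]$. The Poincar\'{e} inequality on $Q$ and Fubini's theorem give,
respectively,
\begin{align*}
\int_{0}^{\infty}\!\!\int_{Q}|U-G|\,dz\,e^{-x}dx  &  \preceq\int_{0}^{\infty}\!\!
\int_{Q}|\nabla_{z}U|\,dz\,e^{-x}dx\preceq\|\nabla f\|_{L^{1}},\\
\int_{0}^{\infty}|G(x)-G(0)|e^{-x}dx  &  \leq\int_{0}^{\infty}|G^{\prime}(x)|
e^{-x}dx\preceq\|\nabla f\|_{L^{1}}.
\end{align*}
Adding, we find $\|f-G(0)\|_{L^{1}}\preceq\|\nabla f\|_{L^{1}}$, and (i)
follows.

On the other hand, $f(x,y)=e^{x}(2+x)^{-2}$ is integrable on $\Omega$,
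increases with $x$, and satisfies $|\nabla f|\leq f$. Thus
$f\in W^{1,1}(\Omega)$, and
\[
f^{\ast}(s)=\frac{1}{s(2+\log\frac{1}{s})^{2}},\qquad f^{\ast\ast}(s)
=\frac{1}{s(2+\log\frac{1}{s})}.
\]
Since $f^{\ast\ast}$ is not integrable on $(0,1)$, (\ref{llogl}) fails, and by
(a) so do (ii) and (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS}C. Bennett and R. Sharpley, \textsl{Interpolation of Operators},
Academic Press, Boston, 1988.

\bibitem{BH}S. G. Bobkov and C. Houdr\'{e}, \textsl{Some connections between
isoperimetric and Sobolev-type inequalities}, Mem. Amer. Math. Soc.
\textbf{129} (1997), no. 616.

\bibitem{Ci}A. Cianchi, \textsl{Symmetrization and second-order Sobolev
inequalities}, Ann. Mat. Pura Appl. \textbf{183} (2004), 45--77.

\bibitem{DL}J. Deny and J.-L. Lions, \textsl{Les espaces du type de Beppo
Levi}, Ann. Inst. Fourier \textbf{5} (1954), 305--370.

\bibitem{GT}D. Gilbarg and N. S. Trudinger, \textsl{Elliptic Partial
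Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ha}P. Haj\l asz, \textsl{Sobolev inequalities, truncation method, and
John domains}, Papers on Analysis, Rep. Univ. Jyv\"{a}skyl\"{a} \textbf{83}
(2001), 109--126.

\bibitem{KO}P. Koskela and J. Onninen, \textsl{Sharp inequalities via
truncation}, J. Math. Anal. Appl. \textbf{278} (2003), 324--334.

\bibitem{Mar}J. Mart\'{\i}n, \textsl{Oscillation classes: an interpolation
approach}, arXiv:2608.17066.

\bibitem{MM}J. Mart\'{\i}n and M. Milman, \textsl{Self improving
Sobolev-Poincar\'{e} inequalities, truncation and symmetrization}, Potential
Anal. \textbf{29} (2008), 391--408; arXiv:0707.0376.

\bibitem{MM2}J. Mart\'{\i}n and M. Milman, \textsl{Pointwise symmetrization
inequalities for Sobolev functions and applications}, Adv. Math. \textbf{225}
(2010), 121--199.

\bibitem{MM3}J. Mart\'{\i}n and M. Milman, \textsl{Towards a unified theory of
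Sobolev inequalities}, arXiv:1311.6191.

\bibitem{MMP}J. Mart\'{\i}n, M. Milman and E. Pustylnik, \textsl{Sobolev
inequalities: symmetrization and self-improvement via truncation}, J. Funct.
Anal. \textbf{252} (2007), 677--695; arXiv:math/0703318.

\bibitem{Ma}V. G. Maz'ya, \textsl{Sobolev Spaces}, Springer-Verlag, New York,
1985.

\bibitem{Mi}M. Milman, \textsl{BMO: oscillations, self improvement, Gagliardo
coordinate spaces and reverse Hardy inequalities}, arXiv:1505.02633.

\bibitem{MP}M. Milman and E. Pustylnik, \textsl{On sharp higher order Sobolev
embeddings}, Commun. Contemp. Math. \textbf{6} (2004), 495--511.

\bibitem{Ta}G. Talenti, \textsl{Inequalities in rearrangement-invariant
function spaces}, Nonlinear Analysis, Function Spaces and Applications, vol. 5,
Prometheus, Prague, 1995, pp. 177--230.
\end{thebibliography}
\end{document}
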